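\documentclass{elsart}
\usepackage{amsmath}
\begin{document}

\begin{frontmatter}
\title{The Standard Model as an Exact Truncation of 3-3-1 Models at Any Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every embedding of the electric charge and every value of the $SU(3)_L$
breaking scale, we construct a renormalizable, anomaly free 3-3-1 model in which
all tree amplitudes of the known particles, the Higgs boson included, are exactly
those of the Standard Model. The known relation that removes the $Z$--$Z'$ mixing
is the scalar member of a family of conditions, one for each matter multiplet.
Satisfying all of them requires tuned couplings and at least three vector-like
copies of the known fermions, whatever the representations, and the construction
attains this minimum. The tree level limits from $Z'$ resonances and flavor
changing neutral currents then disappear.
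\end{abstract}

\begin{keyword}
3-3-1 model \sep neutral currents \sep vector-like fermions
\PACS 12.60.Cn \sep 12.60.Fr \sep 14.70.Pw
\end{keyword}
\end{frontmatter}

\textit{Introduction}.---
Enlarging the gauge group of the Standard Model (SM) usually adds a neutral vector
boson $Z'$. It affects the known particles at the tree level through two terms,
\begin{equation}
{\mathcal L}\supset \delta M^2\,Z_\mu Z'^{\mu}+g_{Z'}Z'_\mu J'^{\mu},
\label{two}
\end{equation}
where $J'$ is a current of the known fermions. The first shifts the mass and the
couplings of the $Z$. The second gives resonances, contact interactions and, if it
is not family universal, flavor changing neutral currents (FCNC). Both effects are
normally suppressed by making the $Z'$ heavy.

In the 3-3-1 models~\cite{331,pt}, Dias, Montero and Pleitez~\cite{dmp,dmp2} found
a relation among the vacuum expectation values (VEVs) that gives $\delta M^2=0$ for
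any value of the $SU(3)_L$ breaking scale $v_\chi$. They proposed that $v_\chi$
could therefore be as low as $v_W\simeq246$ GeV. The mixing is now known for an
arbitrary charge embedding~\cite{buras}. However, the second term in
Eq.~(\ref{two}) survives that relation, and the models remain distinguishable from
the SM at the tree level. In the versions with neutral leptons in the triplets,
dilepton searches require $M_{Z'}$ above about 4 TeV~\cite{alves}. Meson mixing
gives limits from about 0.5 TeV to over 100 TeV, depending on the quark rotations,
and it also constrains the alignment of the Higgs boson~\cite{escalona}. A
fermiophobic direction exists among the two extra neutral bosons of some 3-4-1
models~\cite{suarez}, but the 3-3-1 group has only one such boson.

Here we will show that, for any charge embedding and any $v_\chi$, there is a 3-3-1
model with the usual three scalar triplets in which: i) every tree amplitude of
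known particles equals that of the SM, at all energies and multiplicities;
ii) at one loop the new particles enter these amplitudes only through loops made
entirely of new particles; iii) a small error in the parameters changes the tree
amplitudes only at second order. We also show that the number of vector-like
copies of the known fermions used in the model cannot be reduced.

Several ideas are borrowed. Cancelling the couplings of heavy vector bosons by
spreading a fermion over several multiplets is the delocalization mechanism of
Higgsless models~\cite{deloc}. Tuned mixing with vector-like multiplets has been
used to remove tree level proton decay in $SU(5)$~\cite{fg}. Alignment of the Higgs
boson without decoupling is known from two-doublet models~\cite{gh}. In little Higgs
models, $T$-parity forbids couplings linear in the odd fields~\cite{cl}. What is new
here is that all couplings linear in new fields can be removed together in a 3-3-1
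model, with triplets and singlets only, although no parity can do it for the $Z'$.

\textit{The model}.---
The electric charge is ${\mathcal Q}=T_3+Y$, with $Y=\beta T_8+X$. The minimal model
has $\beta=-\sqrt3$, and the one with right-handed neutrinos has $\beta=-1/\sqrt3$.
Let $t_W=\tan\theta_W$, and similarly $s_W$ and $c_W$. The $U(1)_X$ coupling is
$g_X^2=g^2t_W^2/(1-\beta^2t_W^2)$, so that $|\beta|t_W<1$. The rotation
\begin{equation}
W^8=\beta t_WB+\sqrt{1-\beta^2t_W^2}\,Z',\qquad
B_X=\sqrt{1-\beta^2t_W^2}\,B-\beta t_WZ',
\label{rot}
\end{equation}
where $B$ is the hypercharge field, puts the covariant derivative in the form
\begin{equation}
D_\mu=D^{\rm SM}_\mu-ig_{Z'}Q'Z'_\mu-ig\sum_{A=4}^{7}T_AW^A_\mu .
\label{cov}
\end{equation}
Here $g_{Z'}^2=g^2/[12(1-\beta^2t_W^2)]$ and
\begin{equation}
Q'=\tau+2\xi Y,\qquad \tau=2\sqrt3\,T_8,\qquad \xi=-\sqrt3\,\beta\,t_W^2 .
\label{qprime}
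\end{equation}
On a triplet $\tau={\rm diag}(1,1,-2)$. The fields $W^{4},\dots,W^{7}$ form the
non-Hermitian bosons $V$ and $U$. Since the measured $s_W^2$ is below $1/4$,
\begin{equation}
|\xi|<\sqrt3\,t_W<1
\label{xi}
\end{equation}
for every allowed $\beta$.

The scalars are the triplets $\eta$, $\rho$ and $\chi$, with
$X=-\frac12-\frac{\beta}{2\sqrt3}$, $\frac12-\frac{\beta}{2\sqrt3}$ and
$\frac{\beta}{\sqrt3}$, respectively. We use the gauge
\begin{equation}
\chi=(0,\,0,\,w+\zeta/\sqrt2)^T,\qquad w=v_\chi/\sqrt2,
\label{gauge}
\end{equation}
with $\zeta$ real. It leaves the SM gauge invariance intact. All fermions are
written as left-handed Weyl fields, and color indices are omitted.

A subscript $+$ will denote a triplet and $-$ an antitriplet; for example,
$\chi_+=\chi$ and $\chi_-=\chi^*$. We decompose them as $A_+=(u,A_3)$ and
$A_-=(\epsilon u,A_3)$, where $u$ is an $SU(2)_L$ doublet and $\epsilon=i\sigma_2$.
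Let $\langle uu'\rangle=u^T\epsilon u'$. For $\sigma=\pm$, the scalar product and the
antisymmetric triple product are then
\begin{align}
A_\sigma\cdot A'_{-\sigma}&=\sigma\langle uu'\rangle+A_3A'_3,\nonumber\\
[A_\sigma A'_\sigma A''_\sigma]&=\langle uu'\rangle A''_3+\langle u'u''\rangle A_3
+\langle u''u\rangle A'_3 .
\label{prod}
\end{align}

\textit{Conditions for the SM limit}.---
Consider first any 3-3-1 model, with arbitrary representations, whose fermions form
three families plus a vector-like set under the SM group. We call \emph{light} the
SM gauge fields, one scalar doublet $H$ and the three families. Each light matter
field is a fixed linear combination of the fields with the appropriate SM quantum
numbers. The orthogonal fields, with singlet scalars measured from their VEVs, will
be called \emph{heavy}, whatever their masses. We want
\begin{equation}
{\mathcal L}={\mathcal L}_{\rm SM}(\mbox{light})
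+\mbox{terms at least quadratic in heavy fields}.
\label{trunc}
\end{equation}
In the language of Kaluza--Klein theory~\cite{duff}, the SM is then a consistent
truncation of the model.

The charge $Q'$ commutes with the SM group, so it acts as a Hermitian matrix on the
copies of each SM multiplet. [Scalar doublets with $Y=-1/2$ are conjugated to
$Y=1/2$.] Let $P$ project onto the light copies. The $Z'$ couples linearly to the
light fields with the charge matrix $PQ'P$, and Eq.~(\ref{trunc}) requires
\begin{equation}
PQ'P=0
\label{cond}
\end{equation}
for each of $H$, $Q$, $L$, $u^c$, $d^c$ and $e^c$. For $H$ this is $\delta M^2=0$.
For the fermions it is $J'=0$.

Equation~(\ref{cond}) sets a lower bound on the matter content. In $SU(3)_L$ we have
$e^{i\pi\tau}=e^{2\pi iT_3}$, so in any representation $\tau$ is odd on doublets and
even on singlets. By Eq.~(\ref{xi}), $|2\xi Y|<1$ for $H$, $Q$ and $L$. For $u^c$,
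$d^c$ and $e^c$ we have $0<|2\xi Y|<2$ if $\beta\ne0$. Hence $Q'$ has no zero
eigenvalue on these multiplets. By Eq.~(\ref{cond}) it maps the light copies
one-to-one into the heavy ones. There must then be at least two scalar doublets and
six copies of each fermion multiplet. Since the net number of families is three,
\emph{at least three vector-like copies of $Q$ and $L$ are necessary, and, if
$\beta\neq0$, also of $u^c$, $d^c$ and $e^c$}. In particular, no choice of VEVs gives
Eq.~(\ref{trunc}) with the fermions of Refs.~\cite{dmp,dmp2}.

If the doublets belong only to triplets and antitriplets, then $\tau=\pm1$ and
Eq.~(\ref{cond}) fixes the weights. Every light doublet of hypercharge $Y$ has, in
the triplets and antitriplets respectively, the weights
\begin{equation}
a_\pm^2=\tfrac12\mp\xi Y .
\label{weights}
\end{equation}
For $H$, which lies in $\rho$ and $\eta^*$, this means
$v_\rho^2=(1-\xi)v_W^2/2$. The values $\beta=-\sqrt3$ and $\beta=-1/\sqrt3$ give
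$v_\rho^2/v_W^2=(1-4s_W^2)/2c_W^2$ and $(1-2s_W^2)/2c_W^2$, which are the relations of
Ref.~\cite{dmp}. We now construct a model that saturates the bound above and
satisfies all of Eq.~(\ref{trunc}).

\textit{Scalar potential}.---
Let $\phi_+$ and $\phi_-$ be the doublets in $\rho$ and $\eta^*$, and define
\begin{equation}
\phi_+=n_+H-n_-\hat H,\qquad \phi_-=n_-H+n_+\hat H,\qquad
n_\pm=\sqrt{(1\mp\xi)/2}.
\label{hdef}
\end{equation}
With positive couplings and $\kappa=wn_-/n_+$, we take
\begin{align}
{\mathcal V}={}&\lambda\,(\eta^\dagger\eta+\rho^\dagger\rho-v_W^2/2)^2
+\lambda_1(\chi^\dagger\chi-w^2)^2\nonumber\\
&+\lambda_2|\chi^\dagger\eta|^2+\lambda_3|\chi\times\eta-\kappa\rho^*|^2 .
\label{pot}
\end{align}
When expanded, this contains only the usual quadratic, cubic and quartic invariants.
In the gauge~(\ref{gauge}), $\chi\times\eta=(w+\zeta/\sqrt2)(\phi_-^*,0)$, and so
\begin{align}
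{\mathcal V}={}&\lambda\,\bigl(H^\dagger H+\hat H^\dagger\hat H+|\eta_3|^2+|\rho_3|^2
-v_W^2/2\bigr)^2\nonumber\\
&+\lambda_1\bigl(\sqrt2\,w\zeta+\zeta^2/2\bigr)^2
+\lambda_2\bigl(w+\zeta/\sqrt2\bigr)^2|\eta_3|^2\nonumber\\
&+\lambda_3\Bigl|\frac{w}{n_+}\hat H+\frac{\zeta}{\sqrt2}\,\phi_-\Bigr|^2
+\lambda_3\kappa^2|\rho_3|^2 .
\label{pot2}
\end{align}
This is the SM potential plus terms at least quadratic in $\zeta$, $\hat H$,
$\eta_3$ and $\rho_3$. It is non-negative, and it vanishes only when these four fields
vanish and $H^\dagger H=v_W^2/2$. The electroweak vacuum is therefore the global
minimum, unique up to gauge transformations. Linearizing the quantities inside the
squares shows that the only zero modes are the three Goldstone bosons in $H$. The
Higgs boson has $m_h^2=2\lambda v_W^2$.

\textit{Fermions and their masses}.---
For each SM doublet $f=Q,L$ and each family we introduce two multiplets,
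\begin{equation}
F_+=(f_+,J_+),\qquad F_-=(\epsilon f_-,J_-),\qquad
X(F_\pm)=Y_f\mp\frac{\beta}{2\sqrt3}.
\end{equation}
One of them, $F_\omega$, is the usual chiral multiplet. We take $\omega=+$ for the
leptons and one quark family, and $\omega=-$ for the other two. It comes with the usual
$SU(3)_L$ singlet $J^c$, conjugate to $J_\omega$. The other, $F_{-\omega}$, comes with a
multiplet $\bar F$ in the conjugate representation, whose doublet and singlet we call
$\bar f$ and $\bar J$.

For each SM singlet $f^c=u^c,d^c,e^c$ and each family we introduce the usual
$SU(3)_L$ singlet $S$, with $X=Y_{f^c}$. Let $\sigma$ be the sign of $\xi Y_{f^c}$. We
add a multiplet $R$ of type $\sigma$, with $X=Y_{f^c}+\sigma\beta/\sqrt3$, and a
conjugate multiplet $\bar R$. Their doublets are $r$ and $\bar r$. The component $R_3$
has the SM quantum numbers of $f^c$, and $\tau=-2\sigma$. If $\beta=0$ we omit $R$ and
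$\bar R$ and take $\sigma=+$.

The chiral part of this spectrum is the standard anomaly free one for arbitrary
$\beta$~\cite{pt,dmo}, with heavy leptons in the third components. The additions are
vector-like under the full gauge group, so the model is anomaly free.

The light fields and their heavy partners are
\begin{align}
f&=a_+f_++a_-f_-, & \hat f&=a_+f_--a_-f_+,\nonumber\\
f^c&=k_0S+k_1R_3, & \hat f^c&=k_0R_3-k_1S,
\label{light}
\end{align}
where $a_\pm>0$ are given by Eq.~(\ref{weights}) with $Y=Y_f$, and
\begin{equation}
k_1=\sqrt{|\xi Y_{f^c}|},\qquad k_0=\sqrt{1-k_1^2}.
\end{equation}
Equation~(\ref{xi}) ensures that $a_\pm$ and $k_0$ are real and nonzero. These
coefficients are the same for the three families.

The combinations in Eq.~(\ref{light}) are selected by the gauge invariant terms
\begin{align}
-{\mathcal L}_M={}&M\Bigl(a_\omega\,\bar F\cdot F_{-\omega}
-\frac{\omega a_{-\omega}}{w}\,[\bar FF_\omega\chi_\omega]\Bigr)
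+\frac{m}{w}\,(F_\omega\cdot\chi_{-\omega})\,J^c\nonumber\\
&+M'\Bigl(k_0\,\bar R\cdot R-\frac{k_1}{w}\,(\bar R\cdot\chi_\sigma)\,S\Bigr)
+{\rm H.c.},
\label{lm}
\end{align}
summed over species and families, with arbitrary nonzero $M$, $m$ and $M'$. At
$\zeta=0$, Eq.~(\ref{prod}) gives
\begin{align}
-{\mathcal L}_M={}&M\bigl(\langle\bar f\hat f\rangle+a_\omega\bar JJ_{-\omega}\bigr)
+mJ_\omega J^c\nonumber\\
&+M'\bigl(\bar R_3\hat f^c-\sigma k_0\langle\bar rr\rangle\bigr)+{\rm H.c.}
\label{lm2}
\end{align}
Every heavy fermion has a Dirac mass, while $f$ and $f^c$ do not appear. Each term
containing $\zeta$ also contains a heavy fermion. Thus ${\mathcal L}_M$ is at least
quadratic in heavy fields.

\textit{Neutral current couplings}.---
On $(f_+,f_-)$ the charge in Eq.~(\ref{qprime}) is
${\rm diag}(2a_-^2,-2a_+^2)$, and on $(S,R_3)$ it is
$2\sigma\,{\rm diag}(k_1^2,-k_0^2)$. Acting on the light states it gives
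\begin{equation}
Q'f=-2a_+a_-\hat f,\qquad Q'f^c=-2\sigma k_0k_1\hat f^c,\qquad
Q'H=-\sqrt{1-\xi^2}\,\hat H .
\label{trans}
\end{equation}
The $Z'$ therefore always turns a light matter field into a heavy one. The same holds
for $V$ and $U$. They connect the doublet and the singlet of a multiplet, and in every
multiplet at most one of these contains a light field. The operator $D^{\rm SM}_\mu$
does not mix light and heavy fields, since Eqs.~(\ref{hdef}) and (\ref{light}) are
rotations among fields with equal SM quantum numbers. Finally, $|D_\mu\chi|^2$ contains
only heavy fields and is at least quadratic in them. All matter kinetic terms thus
have the form of Eq.~(\ref{trunc}).

So does the Yang--Mills term. The fields $V$ and $U$ occur in it in pairs. In their
absence $W^8$ and $B_X$ have only Abelian kinetic terms, which remain diagonal under
the rotation~(\ref{rot}). The $W$ and $Z$ have their SM masses, and
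\begin{equation}
M_{Z'}^2=g_{Z'}^2\bigl[4v_\chi^2+(1-\xi^2)v_W^2\bigr],\qquad
M_{V,U}^2=\frac{g^2}{4}\Bigl[v_\chi^2+\frac{1\pm\xi}{2}\,v_W^2\Bigr].
\label{masses}
\end{equation}
For $\beta=-\sqrt3$, $s_W^2=0.2312$ and $v_\chi=v_W$ this gives
$M_{Z'}\simeq3.8M_W$, in agreement with Ref.~\cite{dmp}.

\textit{A sum rule for the Yukawa couplings}.---
It remains to reproduce each SM coupling $y_{ij}\langle f^i\Phi\rangle f^{cj}$. Here
$\Phi=H$ for $u^c$, and $\Phi=\epsilon H^*$ for $d^c$ and $e^c$. The difficulty is that
a generic choice mixes light and heavy fermions after electroweak breaking, and also
couples $\hat H$ to two light fermions. We cannot simply write the product of the
combinations in Eq.~(\ref{light}), because coupling $f_{-\sigma}$ to $R_3$ would need
a scalar octet.

Define $(\Phi_+,\Phi_-)=(\rho,\eta^*)$ if $\Phi=H$, and
$(\Phi_+,\Phi_-)=(\eta,-\rho^*)$ if $\Phi=\epsilon H^*$. Let $\varphi_\pm$ be their
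doublets. In both cases Eq.~(\ref{hdef}) gives
\begin{equation}
\varphi_\pm=b_\pm\Phi+\mbox{heavy},\qquad
b_+\varphi_++b_-\varphi_-=\Phi,\qquad b_\pm=\sqrt{\tfrac12\mp\xi Y_\Phi}.
\label{bdef}
\end{equation}
Since $k_1^2=\sigma\xi Y_{f^c}$, hypercharge conservation,
$Y_f+Y_\Phi+Y_{f^c}=0$, implies the sum rule
\begin{equation}
a_{-\sigma}^2+b_{-\sigma}^2+k_1^2=1 .
\label{sum}
\end{equation}
Because of it, the three invariants available with triplets are enough. We take
$-{\mathcal L}_Y=\sum y_{ij}{\mathcal O}^{ij}+{\rm H.c.}$, where $i$ and $j$ are the
family indices of $F_\pm$ and of $S,R$, and
\begin{align}
{\mathcal O}={}&\frac{\sigma b_{-\sigma}}{a_\sigma k_0}\,(F_\sigma\cdot\Phi_{-\sigma})\,S
-\frac{\sigma a_{-\sigma}}{b_\sigma k_0}\,(F_{-\sigma}\cdot\Phi_\sigma)\,S
+\frac{k_1}{a_\sigma b_\sigma}\,[F_\sigma\Phi_\sigma R].
\label{yuk}
\end{align}
The $X$ charges add to zero in each term. As ${\mathcal O}$ is trilinear, the terms
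linear in heavy fields are found by two substitutions.

First set the heavy fermions to zero, so that $f_\pm=a_\pm f$, $S=k_0f^c$ and
$R_3=k_1f^c$, and leave the scalars arbitrary. Equations~(\ref{prod}), (\ref{bdef})
and (\ref{sum}) give
\begin{equation}
{\mathcal O}=b_{-\sigma}\langle f\varphi_{-\sigma}\rangle f^c
+\frac{a_{-\sigma}^2+k_1^2}{b_\sigma}\,\langle f\varphi_\sigma\rangle f^c
=\langle f\Phi\rangle f^c .
\label{first}
\end{equation}
No heavy scalar couples to two light fermions.

Next set the heavy scalars to zero and leave the fermions arbitrary. Then
\begin{align}
{\mathcal O}={}&\frac{b_{-\sigma}^2}{a_\sigma k_0}\langle f_\sigma\Phi\rangle S
+\frac{a_{-\sigma}}{k_0}\langle f_{-\sigma}\Phi\rangle S
+\frac{k_1}{a_\sigma}\bigl(\langle f_\sigma\Phi\rangle R_3
+\langle\Phi r\rangle J_\sigma\bigr)\nonumber\\
={}&\langle f\Phi\rangle f^c
-\frac{\sigma a_{-\sigma}k_1}{a_\sigma k_0}\,\langle\hat f\Phi\rangle\hat f^c
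+\frac{k_1}{a_\sigma}\langle\Phi r\rangle J_\sigma .
\label{second}
\end{align}
To check the second equality, insert Eq.~(\ref{light}) in the last line, using
$\sigma\hat f=a_\sigma f_{-\sigma}-a_{-\sigma}f_\sigma$. The coefficient of
$f_{-\sigma}R_3$ cancels. Those of $f_{-\sigma}S$ and $f_\sigma R_3$ become
$a_{-\sigma}/k_0$ and $k_1/a_\sigma$. That of $f_\sigma S$ becomes
$(a_\sigma^2-k_1^2)/a_\sigma k_0$, and $a_\sigma^2-k_1^2=b_{-\sigma}^2$ by
Eq.~(\ref{sum}). Hence $H$ never connects a light fermion to a heavy one. This
completes the proof of Eq.~(\ref{trunc}).

The matrices $y_{ij}$ are arbitrary, so any fermion masses and quark mixing can be
accommodated. Gauge singlet neutrinos can be included with $k_1=0$ and any Majorana
mass. The heavy fermions stay massive for every $v_W/v_\chi$. Indeed, $\bar F$,
$\bar R$ and $J^c$ are absent from Eq.~(\ref{yuk}), and Eq.~(\ref{lm2}) pairs them
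one-to-one with the other heavy fermions, so the determinant of the heavy mass matrix
does not depend on $v_W$.

No large coupling is needed in Eq.~(\ref{yuk}). Call $x_1,x_2,x_3$ the three terms in
Eq.~(\ref{sum}). The squared coefficients in Eq.~(\ref{yuk}) are
\begin{equation}
\frac{x_l}{(1-x_m)(1-x_n)}=\frac{x_l}{x_l+x_mx_n}\le1,\qquad \{l,m,n\}=\{1,2,3\}.
\end{equation}
Each SM multiplet has mixed with exactly three heavy copies, and for generic $\beta$
there are no others. The lower bound found after Eq.~(\ref{cond}) is therefore sharp.

\textit{Amplitudes, symmetries and radiative corrections}.---
Fix the remaining gauge freedom as in the SM. Equation~(\ref{trunc}) holds for
arbitrary $H$, so after electroweak breaking there is still no light--heavy propagator
and no vertex with exactly one heavy leg. In a diagram with only light external legs,
every vertex that touches a heavy line touches at least two. The heavy lines, if there
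are any, must then contain a closed loop. A tree diagram has none, so its vertices and
propagators are all those of the SM. This proves statement i). By the same argument,
tree amplitudes with a single heavy external particle vanish.

In a one-loop diagram the heavy lines are either absent or form precisely the loop,
which proves statement ii). Loops do generate a $Z$--$Z'$ mixing and $Z'$ couplings to
the known fermions. But an exchanged heavy line needs such a vertex, or its counterterm,
at each end. These effects first enter the amplitudes of known particles at two loops.

Now displace the masses and the Yukawa and scalar couplings by amounts of order
$\delta$, keeping the same light and heavy fields. The light part of ${\mathcal L}$ is
still renormalizable and gauge invariant, so it is the SM with shifted parameters. The
vertices with one heavy leg are of order $\delta$. In a tree diagram each connected
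set of heavy lines has at least two ends, and each end is such a vertex. The departure
from the SM is thus $O(\delta^2)$, which is statement iii). With the usual fermions,
in contrast, the $Z$ couplings change at first order when the VEV relation is violated.

The relations among couplings in Eqs.~(\ref{pot}), (\ref{lm}) and (\ref{yuk}) are
tunings, imposed at one renormalization scale. They cannot be replaced by a parity
that fixes the SM gauge fields and reverses $Z'$. Such a parity would be an
automorphism of the gauge algebra fixing $T_{1,2,3}$, and so would send $T_8\to\pm T_8$
and $X\to\pm X$. To fix $Y$ and reverse $Z'$ it must send $X\to X$ and $T_8\to-T_8$,
with $\beta=0$. It would then pair the quark doublets of charge $\tau$ with those of
charge $-\tau$. As $\tau$ is odd, the net number of families would be even.

\textit{Experimental constraints on the $SU(3)_L$ scale}.---
No tree level process involving only known particles depends on $v_\chi$. This includes
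$Z$ pole observables, atomic parity violation, fermion pair and diboson production,
meson mixing and Higgs couplings. The limits of Refs.~\cite{alves,escalona} therefore do
not apply. Single production of the $Z'$ proceeds only through loop induced or detuned
couplings.

Two kinds of constraint remain, and we have not fitted them to the data. One comes from
the heavy loops, which contribute to the oblique parameters~\cite{dongsi} and to flavor
transitions. The other is pair production of the new particles. The masses in
Eq.~(\ref{lm2}) are tied to $v_\chi$ by the Yukawa couplings $Ma_{-\omega}/w$, $m/w$
and $M'k_1/w$. Searches for heavy quarks, together with perturbativity, thus bound
$v_\chi$ indirectly. For example, $\beta=-1/\sqrt3$ and $v_\chi=1$ TeV give
$M_{Z'}\simeq400$ GeV, and $m=1.5$ TeV then needs $m/w\simeq2.1$. We do not claim that
$v_\chi=v_W$ is allowed by these searches.

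The model contains fifteen vector-like triplets, or six if $\beta=0$. Above their
thresholds QCD is not asymptotically free, and the Landau pole of the
$|\beta|=\sqrt3$ models~\cite{landau} comes closer. Also, the Lagrangian as written
conserves a parity under which $V$, $U$, $\eta_3$, $\rho_3$, $r$, $\bar r$ and the $J$
fields are odd. The lightest of them is stable, and for $|\beta|=1/\sqrt3$ it can be
neutral.

\textit{Conclusions}.---
The VEV relation of Ref.~\cite{dmp} makes the $Z$ boson of a 3-3-1 model coincide with
that of the SM. We have shown that it is one case of the condition $PQ'P=0$, and that
imposing this condition on all the known multiplets requires three vector-like copies
of them [of the doublets only, if $\beta=0$]. With this number of copies, the potential
in Eq.~(\ref{pot}) and the couplings in Eqs.~(\ref{lm}) and (\ref{yuk}) make the whole
SM an exact truncation of the model, for every $\beta$ and every $v_\chi$. Tree level
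scattering of the known particles then gives no lower bound on the $SU(3)_L$ scale.
Such a model has to be tested through pair production and loop effects.

\end{document}
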